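\documentclass{article}

\usepackage{amsmath,amssymb,stmaryrd,amsthm}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\oi}{\{0,1\}}
\newcommand{\oiNN}{\oi^\NN}
\newcommand{\Pioi}{\Pi^0_1}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\nleT}{\nleq_{\mathrm{T}}}
\newcommand{\eqT}{\equiv_{\mathrm{T}}}
\newcommand{\CPA}{\mathrm{CPA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\dom}{\mathrm{dom}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{Short proofs for joins and pseudojump inversion\\
  in special $\Pi^0_1$ classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

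\begin{abstract}
  The Join Theorem and the Pseudojump Inversion Theorem each assert
  the existence of a real $B$ satisfying certain Turing equivalences.
  Jananthan and Simpson proved that both theorems remain true when $B$
  is confined to a $\Pioi$ class having the same Turing degrees as the
  completions of Peano Arithmetic, and that both become false for a
  suitable special $\Pioi$ class.  We give simpler proofs.  One coding
  argument yields both positive statements.  For the negative
  statements, we replace a priority construction of trees by a single
  pass through a recursive enumeration, which defines one partial
  recursive function.
\end{abstract}

\tableofcontents

\section{Introduction}

Two classical theorems form the background of this paper.

\begin{thm}[Join Theorem, due to Posner and Robinson \cite{po-ro}]
  \label{thm:join}
  If $Z$ is nonrecursive and $Z\oplus0'\leT A$, then some real $B$
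  satisfies $A\eqT B'\eqT B\oplus0'\eqT B\oplus Z$.
\end{thm}

\begin{thm}[Pseudojump Inversion Theorem, due to Jockusch and Shore
  \cite{jo-sh-1}]\label{thm:pjinv}
  If $e\in\NN$ and $0'\leT A$, then some real $B$ satisfies
  $A\eqT J_e(B)\eqT B\oplus0'$.
\end{thm}

Here $J_e(B)=B\oplus W_e^B$, where $W_e^B$ is the $e$th set
recursively enumerable (r.e.)\ in $B$.  One may ask whether $B$ can be
drawn from a prescribed $\Pioi$ class.  The classes of interest are
the \emph{special} ones, those which are nonempty and have no
recursive member.  An example is the class $\CPA\subseteq\oiNN$ of
complete consistent extensions of Peano Arithmetic, $\PA$.

\begin{dfn}
  A class $P\subseteq\oiNN$ has the \emph{Join Property} if Theorem
  \ref{thm:join} holds with the added conclusion $B\in P$.  It has the
  \emph{Pseudojump Inversion Property} if the same is true of Theorem
  \ref{thm:pjinv}.  Two classes are \emph{Turing degree isomorphic} if
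  their members realize the same Turing degrees.
\end{dfn}

Our aim is to simplify the proof of the following theorem.

\begin{thm}[due to Jananthan and Simpson
  {\cite[Theorems 3.4, 3.8, 4.2, 4.8, 6.4]{ja-si}}]\label{thm:main}
  \leavevmode
  \begin{enumerate}
  \item $\CPA$ has both the Join Property and the Pseudojump Inversion
    Property.  So does every $\Pioi$ class $P\subseteq\oiNN$ which is
    Turing degree isomorphic to $\CPA$.
  \item Some special $\Pioi$ class $Q\subseteq\oiNN$ has neither
    property.
  \end{enumerate}
\end{thm}

In \cite{ja-si} the two properties in part 1 are treated separately.
The Join Property is derived from Theorem \ref{thm:join}, the
relativized Low Basis Theorem, and Solovay's theorem that the
$\PA$-degrees are closed upward.  Pseudojump inversion is proved for
$\CPA$ by means of the G\"odel-Rosser Theorem.  It is then carried
over to $P$ by recursive homeomorphisms, using the theorem that all
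nonempty $\Pioi$ subclasses of $\CPA$ are recursively homeomorphic.
We need none of these results.  One construction, performed inside $P$
itself, gives
\[
  A\eqT J_e(B)\eqT B\oplus0'\eqT B\oplus Z,
\]
and the two properties are special cases.  The tools are compactness,
the Recursion Theorem, and the Hyperimmune-Free Basis Theorem, the
last of which is also used in \cite{ja-si}.

Part 2 is proved in \cite{ja-si} by a finite injury construction of a
nested sequence of treemaps, with requirements for all tuples of nodes
on each level.  We define a partial recursive function $\psi$ whose
values are pairs of bits.  Its total extensions automatically form a
product $Q_0\times Q_1$, and any $Z\in Q_1$ refutes the Join Property
for $Q_0$.  Thus tuples do not enter the construction.  There is also
no priority ordering, and no approximation whose convergence must be
checked.  The technical theorem on tuples \cite[Theorem 6.1]{ja-si} is
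no longer needed, but we show that it too follows from our
construction.

\begin{rem}
  Our debts to earlier work are as follows.  Lemma \ref{lem:split} is
  a form of Ku\v{c}era's method of coding into diagonally nonrecursive
  functions \cite{ku-dnr}; see \cite[Lemma 2.6]{ku-sl}.  We combine it
  with the forcing of Jockusch and Soare \cite{js} and with the device
  by which Posner and Robinson \cite{po-ro} make $Z$ answer a
  $\Sigma^0_1$ question.  That splitting could yield the Join Property
  of $\CPA$ directly is noted, without proof, in
  \cite[Remark 3.9]{ja-si}.  A join theorem for pseudojumps, with $B$
  unrestricted, is in Jockusch and Shore \cite{jo-sh-2}.  Cenzer,
  LaForte and Wu \cite{clw} inverted pseudojumps in Medvedev complete
  classes and in classes of positive measure.

  The classes of \S\ref{sec:neither} are versions of the thin
  separating classes of Martin and Pour-El \cite{mpe}; see also
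  Solomon \cite{solomon}.  The idea of entering an open set by fixing
  undecided coordinates comes from there.  Our contribution is the
  one-pass construction and the short deductions from it.  Related
  classes were built by Jockusch and Soare \cite[Theorem 4.7]{js} and
  by \c{C}evik, who obtained a special class in which no join of two
  members computes $0'$ (see \cite[\S1.1]{cevik}).  Recently Cintioli
  \cite{cintioli} found a special class with the Join Property but
  without the Pseudojump Inversion Property.  He starts from a special
  class of generalized low reals, which he quotes from \cite{ja-si}
  and which Theorem \ref{thm:pair} below also supplies.
\end{rem}

The paper is arranged as follows.  Part 1 of Theorem \ref{thm:main} is
proved for $\CPA$ in \S\ref{sec:cpa} and in general in
\S\ref{sec:iso}.  Part 2 is proved, independently, in
\S\ref{sec:neither}.  In \S\ref{sec:tuples} we recover the theorem on
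tuples.

We close this section with our notation.  Subsets of $\NN$ are
identified with points of $\oiNN$.  The length of a string $\sigma$ is
$|\sigma|$, and $\llb\sigma\rrb$ is the set of infinite sequences
extending $\sigma$.  For $P,Q\subseteq\oiNN$ we put
$P\times Q=\{X\oplus Y\mid X\in P,\ Y\in Q\}$.  We use standard
enumerations $\varphi_e$ and $\varphi_e^X$ of the partial recursive
and partial $X$-recursive functions.  The $\Pioi$ class with
\emph{index} $e$ is $P_e=\{X\in\oiNN\mid\varphi_e^X(0){\uparrow}\}$,
and the Turing jump is $X'=\{e\mid X\notin P_e\}$.  By compactness,
the inclusion of a $\Pioi$ subclass of $\oiNN$ in a $\Sigma^0_1$ class
is a $\Sigma^0_1$ condition on their indices.

\section{Completions of Peano Arithmetic}\label{sec:cpa}

This section gives a sufficient condition for both properties and
verifies it for $\CPA$.

Let $\DNR$ be the set of $f\in\NN^\NN$ such that
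$f(m)\ne\varphi_m(m)$ whenever $\varphi_m(m)$ is defined, and let
$\DNR_2=\DNR\cap\oiNN$.  A \emph{truth-table functional} is a total
recursive functional $\Phi:\oiNN\to\NN^\NN$.  For such a $\Phi$, the
value $\Phi(X)(m)$ depends on finitely many bits of $X$, according to
a table computable from $m$.

\begin{lem}\label{lem:split}
  Fix a truth-table functional $\Phi$.  From an index of a nonempty
  $\Pioi$ class $R$ with $\Phi(R)\subseteq\DNR_2$, we can compute a
  sequence of pairwise disjoint clopen sets $C_0,C_1,\ldots$, each of
  which meets $R$.
\end{lem}

\begin{proof}
  By the Recursion Theorem we effectively find $m$ such that
  $\varphi_m(m)$ searches for an $i$ with
  $R\subseteq\{X\mid\Phi(X)(m)=i\}$ and outputs the first one found.
  If the search succeeded, any $X\in R$ would have
  $\Phi(X)(m)=\varphi_m(m)$, which is impossible.  So $\Phi(X)(m)$ is
  not constant on $R$.

  Hence $R$ meets both $C_0=\{X\mid\Phi(X)(m)=0\}$ and its complement.
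  Having found $C_0,\ldots,C_{k-1}$ with union $E$ not covering $R$,
  apply the same procedure to $R\setminus E$ to get a clopen set $C$,
  and let $C_k=C\setminus E$.  Then $C_k$ meets $R$, and $E\cup C_k$
  does not cover $R$.
\end{proof}

\begin{thm}\label{thm:code}
  Let $P\subseteq\oiNN$ be a $\Pioi$ class, and suppose that a
  truth-table functional $\Phi$ sends some member of $P$ into
  $\DNR_2$.  If $e\in\NN$, $Z$ is nonrecursive, and
  $Z\oplus0'\leT A$, then some $B\in P$ satisfies
  \[
    A\eqT J_e(B)\eqT B\oplus0'\eqT B\oplus Z.
  \]
  In particular, $P$ has the Join Property and the Pseudojump
  Inversion Property.
\end{thm}

\begin{proof}
  We may take $A$ and $Z$ to be subsets of $\NN$.  Complementing $Z$
  if necessary, we may assume that $\NN\setminus Z$ is not r.e.  We
  define nonempty $\Pioi$ classes $R_0\supseteq R_1\supseteq\cdots$,
  each with an index.

  Stage $0$.  Let $R_0=\{X\in P\mid\Phi(X)\in\DNR_2\}$.

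  Stage $n+1$.  Apply Lemma \ref{lem:split} to $R_n$ to get
  $C_{n,0},C_{n,1},\ldots$.  The set
  \[
    S_n=\{k\mid n\in J_e(X)\text{ for all }X\in R_n\cap C_{n,k}\}
  \]
  is r.e., uniformly in $n$ and the index of $R_n$.  The r.e.\ set
  $\{j\mid 2j+A(n)\in S_n\}$ differs from $\NN\setminus Z$, so there
  is a least $j$ such that $j\in Z\Leftrightarrow 2j+A(n)\in S_n$.
  Put $k_n=2j+A(n)$ and
  \[
    R_{n+1}=
    \begin{cases}
      R_n\cap C_{n,k_n}&\text{if }k_n\in S_n,\\
      \{X\in R_n\cap C_{n,k_n}\mid n\notin J_e(X)\}
        &\text{if }k_n\notin S_n.
    \end{cases}
  \]
  In both cases $R_{n+1}$ is a nonempty $\Pioi$ class.  We assign its
  index by a fixed recursive function of $n$, the index of $R_n$, the
  number $k_n$, and the truth value of ``$k_n\in S_n$.''

  By compactness there is $B\in\bigcap_nR_n$.  For every $n$ we have
  \begin{equation}\label{eq:three}
    n\in J_e(B)\quad\Longleftrightarrow\quad k_n\in S_n
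    \quad\Longleftrightarrow\quad\lfloor k_n/2\rfloor\in Z.
  \end{equation}
  The required reductions follow.
  \begin{itemize}
  \item Since $Z\oplus0'\leT A$, the construction is recursive in $A$.
    By (\ref{eq:three}) we get $B\leT J_e(B)\leT A$.  So $A$ computes
    $J_e(B)$, $B\oplus0'$, and $B\oplus Z$.
  \item Each of these three oracles can retrace the construction.
    Given the index of $R_n$, it uses $B$ to find $k_n$, the unique
    $k$ with $B\in C_{n,k}$.  It then decides the first, second, or
    third condition of (\ref{eq:three}), respectively, and so obtains
    the index of $R_{n+1}$.  As $A(n)$ is the parity of $k_n$, each of
    the three oracles computes $A$.
  \end{itemize}
  For the Join Property, choose $e$ with $W_e^X=X'$ for all $X$.  For
  the Pseudojump Inversion Property, take $Z=0'$.
\end{proof}

\begin{thm}\label{thm:cpa}
  Some truth-table functional maps $\CPA$ into $\DNR_2$.  Hence $\CPA$
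  has both properties.
\end{thm}

\begin{proof}
  Let $\Phi(X)(m)$ be $1$ if $X$ contains the sentence
  ``$\varphi_m(m)$ halts with output $0$,'' and $0$ otherwise.  $\PA$
  proves this sentence if $\varphi_m(m)=0$ and refutes it if
  $\varphi_m(m)=1$.  So $\Phi(\CPA)\subseteq\DNR_2$, and Theorem
  \ref{thm:code} applies.
\end{proof}

\section{Turing degree isomorphism}\label{sec:iso}

To finish part 1 of Theorem \ref{thm:main}, we must obtain the
hypothesis of Theorem \ref{thm:code} from information about Turing
degrees.  A real $X$ is \emph{hyperimmune-free} if every function
$f\leT X$ is bounded by a recursive function.  This depends only on
the Turing degree of $X$.  The Hyperimmune-Free Basis Theorem
\cite[Theorem 2.4]{js} states that every nonempty $\Pioi$ subclass of
$\oiNN$ has a hyperimmune-free member.  The next lemma is standard.

\begin{lem}\label{lem:tt}
  If $X\in\oiNN$ is hyperimmune-free and $f\leT X$, then $f=\Phi(X)$
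  for some truth-table functional $\Phi$.
\end{lem}

\begin{proof}
  The running time of a reduction of $f$ to $X$ is recursive in $X$,
  so it has a recursive bound $t$.  To compute $\Phi(Y)(m)$, run the
  reduction with oracle $Y$ and input $m$ for $t(m)$ steps, and output
  $0$ if it has not halted.
\end{proof}

\begin{thm}\label{thm:iso}
  Let $P\subseteq\oiNN$ be a $\Pioi$ class realizing every Turing
  degree realized in $\CPA$.  Then $P$ has the Join Property and the
  Pseudojump Inversion Property.
\end{thm}

\begin{proof}
  Take $X\in P$ Turing equivalent to a hyperimmune-free member of
  $\CPA$.  Then $X$ is hyperimmune-free, and it computes a member of
  $\DNR_2$ by Theorem \ref{thm:cpa}.  Now apply Lemma \ref{lem:tt} and
  Theorem \ref{thm:code}.
\end{proof}

This proves part 1 of Theorem \ref{thm:main}.

\begin{rem}
  The variants in \cite[Theorems 4.10, 4.11]{ja-si} are covered as
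  well.  Let $P\subseteq\oiNN$ be a nonempty $\Pioi$ class.  If $P$ is
  Muchnik complete, then all its members compute members of $\CPA$, so
  any hyperimmune-free $X\in P$ serves in the proof above.  If the
  degrees realized in $P$ are closed upward, then Theorem
  \ref{thm:iso} applies, because every member of $\CPA$ computes a
  member of $P$ (the Scott Basis Theorem).  Both properties obviously
  pass to larger classes.
\end{rem}

\section{A $\Pi^0_1$ class with neither property}\label{sec:neither}

We now prove part 2 of Theorem \ref{thm:main}.  We first state what
the construction provides, then draw the consequences, and then carry
the construction out.

Let $D_0,D_1,\ldots$ be a recursive sequence of explicitly given
nonempty finite sets, and let $\Omega=\prod_nD_n$.  For Theorem
\ref{thm:main} only $D_n=\oi^2$ is needed; other sets will be used in
\S\ref{sec:tuples}.  In this section, strings are initial segments of
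points of $\Omega$, and partial functions $\psi$ satisfy
$\psi(n)\in D_n$ where defined.  A \emph{gap} of $\psi$ is a number
outside $\dom(\psi)$.  We write $[\psi]$ for the set of $f\in\Omega$
extending $\psi$.  If $\psi$ is partial recursive, then $[\psi]$ is a
nonempty $\Pioi$ class and the set of gaps is recursive in $0'$.

\begin{thm}\label{thm:gaps}
  Let $U_0,U_1,\ldots$ be uniformly $\Sigma^0_1$ subsets of $\Omega$,
  and let $g:\NN\to\NN$ be recursive.  There is a partial recursive
  $\psi$ with infinitely many gaps such that, for every gap $h$, every
  $i\le g(h)$, and every string $\sigma$ of length $h+1$, the set
  $[\psi]\cap\llb\sigma\rrb$ is included in $U_i$ or disjoint from
  $U_i$.
\end{thm}

\begin{thm}\label{thm:pair}
  There are special $\Pioi$ classes $Q_0,Q_1\subseteq\oiNN$ such that
  all $X\in Q_0$ and $Y\in Q_1$ satisfy
  $(X\oplus Y)'\leT X\oplus Y\oplus0'$, and hence
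  $0'\nleT X\oplus Y$.
\end{thm}

\begin{proof}
  Let $D_n=\oi^2$, and identify the point
  $n\mapsto(X(n),Y(n))$ of $\Omega$ with $X\oplus Y$.  Apply Theorem
  \ref{thm:gaps} with $U_e=\Omega\setminus P_e$ and $g(h)=h$.  Then
  $[\psi]=Q_0\times Q_1$, where $Q_0$ and $Q_1$ are the nonempty
  $\Pioi$ classes of total extensions of the two components of $\psi$.
  Moreover:
  \begin{quote}
    $(*)$ If $h\ge e$ is a gap, then whether a point $f\in[\psi]$ lies
    in $P_e$ depends only on $f\res(h+1)$.
  \end{quote}

  Suppose that $X\in Q_0$ is recursive.  Choose $e$ with
  $P_e=\{X\}\times\oiNN$, a gap $h\ge e$, and any $Y\in Q_1$.
  Changing $X$ at a gap beyond $h$ moves $X\oplus Y$ out of $P_e$ but
  keeps it in $[\psi]$, contrary to $(*)$.  So $Q_0$ is special, and
  by symmetry so is $Q_1$.

  Now let $f\in[\psi]$.  Given $e$, use $0'$ to find a gap $h\ge e$.
  By $(*)$, $e\in f'$ if and only if
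  $[\psi]\cap\llb f\res(h+1)\rrb\subseteq U_e$, and $0'$ decides this
  once $f\res(h+1)$ is known.  Thus $f'\leT f\oplus0'$.  Since
  $f'\nleT f$, it follows that $0'\nleT f$.
\end{proof}

\begin{thm}
  The special $\Pioi$ class $Q_0$ fails both the Join Property and the
  Pseudojump Inversion Property.
\end{thm}

\begin{proof}
  Fix $Z\in Q_1$ and let $A=Z\oplus0'$.  Then $Z$ is nonrecursive, and
  $A\nleT B\oplus Z$ for all $B\in Q_0$.  So the Join Property fails.
  Next choose $e$ with $W_e^X=\emptyset$ for all $X$.  For $B\in Q_0$
  we have $J_e(B)\eqT B$, hence $A\nleT J_e(B)$.  So the Pseudojump
  Inversion Property fails.
\end{proof}

To complete the proof of Theorem \ref{thm:main}, it remains to
construct $\psi$.

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
  By compactness, the set of triples $(i,h,\tau)$ with $i\le g(h)$,
  $|\tau|>h$, and $\llb\tau\rrb\subseteq U_i$ is r.e.  Enumerate it,
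  at most one triple per stage.  Call $h$ the \emph{level} of the
  triple and $(i,\tau\res(h+1))$ its \emph{label}.  We let
  $\psi=\bigcup_s\psi_s$, where the finite functions $\psi_s$ are
  defined as follows.

  Stage $0$.  Let $\psi_0=\emptyset$.

  Stage $s+1$.  If a triple $(i,h,\tau)$ is enumerated, \emph{accept}
  it provided that
  \begin{itemize}
  \item[(a)] $h\notin\dom(\psi_s)$,
  \item[(b)] $\tau$ and $\psi_s$ agree wherever both are defined, and
  \item[(c)] no triple with the same label has been accepted.
  \end{itemize}
  In that case extend $\psi_s$ by setting $\psi_{s+1}(n)=\tau(n)$ for
  $h<n<|\tau|$.  Otherwise let $\psi_{s+1}=\psi_s$.

  Clearly $\psi$ is partial recursive.  An accepted triple defines
  $\psi$ only beyond its own level, so $0$ is a gap.  Given a gap $h$,
  we find a larger one.  Triples of level $\le h$ have only finitely
  many labels, so by (c) there is a stage $s$ after which no such
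  triple is accepted.  Let $k$ be the least number $>h$ outside
  $\dom(\psi_s)$.  By (a), every triple accepted after stage $s$ has
  level $\ge k$.  Hence $k$ is a gap.  Thus there are infinitely many
  gaps.

  Finally, let $h$ be a gap, $i\le g(h)$, and $|\sigma|=h+1$, and
  suppose that some $f\in[\psi]\cap\llb\sigma\rrb$ lies in $U_i$.
  Choose $\tau$ with $\sigma\subseteq\tau\subset f$ and
  $\llb\tau\rrb\subseteq U_i$.  When $(i,h,\tau)$ is enumerated, (a)
  holds because $h$ is a gap, and (b) holds because $f$ extends both
  $\tau$ and $\psi$.  So, then or earlier, a triple $(i,h,\rho)$ with
  label $(i,\sigma)$ is accepted.  The string $\rho$ agrees with
  $\sigma$ up to $h$, and its remaining values are copied into $\psi$.
  Therefore
  $[\psi]\cap\llb\sigma\rrb\subseteq\llb\rho\rrb\subseteq U_i$, Q.E.D.
\end{proof}

\begin{rem}
  A level at which we have worked may later enter $\dom(\psi)$.  This
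  is all that is left of injury, and it calls for no response.  With
  $g(h)=h$, the set $U_e$ is attended to at every level $h\ge e$ from
  the outset, and any one of these levels that remains a gap is
  enough.
\end{rem}

\section{Products of $\Pi^0_1$ classes}\label{sec:tuples}

Jananthan and Simpson derive their counterexample from the next
theorem.  They also derive from it that the members of their class are
Turing independent and of minimal truth-table degree
\cite[Theorem 6.2]{ja-si}.  We show that it follows from Theorem
\ref{thm:gaps} with no further construction.  The reason is that a
single rule for choosing the next bit can generate any finite number
of reals which have already separated.

\begin{thm}[due to Jananthan and Simpson {\cite[Theorem 6.1]{ja-si}}]
  There are a nonempty perfect $\Pioi$ class $Q\subseteq\oiNN$ and a
  function $m\leT0'$ as follows.  Whenever $e\in\NN$ and
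  $\tau_1,\ldots,\tau_n$ are distinct binary strings of a common
  length $\ge m(e)$, the product
  \begin{equation}\label{eq:product}
    (Q\cap\llb\tau_1\rrb)\times\cdots\times(Q\cap\llb\tau_n\rrb)
  \end{equation}
  is included in $P_e$ or disjoint from $P_e$.
\end{thm}

\begin{proof}
  Let $D_k$ be the set of all functions $\oi^k\to\oi$.  For
  $f\in\Omega$ and a binary string $\tau$, let $f[\tau]$ be the real
  $X\supset\tau$ given by $X(k)=f(k)(X\res k)$ for $k\ge|\tau|$.  To
  each tuple $(e,\tau_1,\ldots,\tau_n)$, where the $\tau_j$ are
  distinct binary strings of a common length $h+1>e$, associate the
  $\Sigma^0_1$ set
  \begin{equation}\label{eq:open}
    \{f\in\Omega\mid f[\tau_1]\oplus\cdots\oplus f[\tau_n]\notin P_e\}.
  \end{equation}
  There are finitely many tuples for each $h$.  List the associated
  sets as $U_0,U_1,\ldots$ in order of increasing $h$, and let $g(h)$
  be the last index used for $h$.  Take $\psi$ from Theorem
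  \ref{thm:gaps}, and define the $\Pioi$ class
  \[
    Q=\{X\in\oiNN\mid X(k)=\psi(k)(X\res k)
        \text{ for all }k\in\dom(\psi)\}.
  \]
  The bits of a member of $Q$ may be chosen freely at the gaps, and
  each other bit is determined by the preceding ones.  So $Q$ is
  nonempty and perfect.  Let $m(e)$ be one more than the least gap
  $\ge e$.  Then $m\leT0'$.

  Let $\tau_1,\ldots,\tau_n$ be distinct and of length $l\ge m(e)$.
  We may assume that (\ref{eq:product}) is nonempty.  Let $h$ be the
  largest gap below $l$, so that $h\ge e$.  As there are no gaps
  strictly between $h$ and $l$, cutting $\tau_j$ down to length $h+1$
  does not change $Q\cap\llb\tau_j\rrb$.  These sets are nonempty and
  disjoint, so the shortened strings are still distinct.  Thus we may
  assume that $l=h+1$.

  Let $\sigma$ be the initial segment of length $h+1$ of some point of
  $[\psi]$.  The map $f\mapsto f[\tau_1]\oplus\cdots\oplus f[\tau_n]$
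  sends $[\psi]\cap\llb\sigma\rrb$ into (\ref{eq:product}), by the
  definition of $Q$.  To see that it is onto, let
  $X_j\in Q\cap\llb\tau_j\rrb$ for $j=1,\ldots,n$.  At each gap $k>h$
  the strings $X_j\res k$ are distinct, so we can choose $f(k)\in D_k$
  with $f(k)(X_j\res k)=X_j(k)$ for all $j$.  Elsewhere let $f$ follow
  $\sigma$ and $\psi$.  Then $f[\tau_j]=X_j$ for all $j$.

  By Theorem \ref{thm:gaps}, $[\psi]\cap\llb\sigma\rrb$ is included in
  or disjoint from the set (\ref{eq:open}).  Accordingly its image
  (\ref{eq:product}) is disjoint from or included in $P_e$, Q.E.D.
\end{proof}

\end{document}
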